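\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[super,sort&compress]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pass}{\mathrm{Pass}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{\bf No Harm in Looking? Sharp bounds on the effect of screening for parallel trends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Difference-in-differences estimates are often reported only if a test of pre-intervention trends is passed. Bilinski and Hatfield showed that this screening step leaves the estimator undistorted when it is uncorrelated with the test statistic, a condition that serial correlation generally breaks. We remove the condition. For normal estimators with any covariance, any violation of parallel trends, and any symmetric convex acceptance region, we show that the screened estimation error equals its counterpart under no violation plus a term confined to an explicit ellipsoid. No smaller closed convex set works for all such screens. This yields bounds on bias, risk, and confidence interval coverage. We then give a necessary and sufficient condition for equivalence tests and $F$-tests to be harmless, in that they worsen none of the three. For two-way fixed effects with stationary errors and a linear violation, the equivalence test of the trend is harmless in every design if and only if the error autocorrelation never increases with the lag. We also prove a conjecture of Roth that screening adds bias to event study estimates under mild serial correlation.
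\end{abstract}

\section{Introduction}

Difference-in-differences (DiD) studies are usually accompanied by a check that the treated and comparison groups moved together before the intervention. If this check decides whether the estimate is reported, then the sampling distribution that matters is the one conditional on passing. Roth showed that such conditioning can add bias to event study estimates.\cite{roth18,roth22}

Bilinski and Hatfield proposed checking trends with a non-inferiority or equivalence test.\cite{bh} They compare the effect estimate $\hat\beta$ from a reduced model, which imposes parallel trends, with the estimate $\hat\beta^{(e)}$ from an expanded model, which does not. Their Proposition 4 shows that screening on $\hat\beta-\hat\beta^{(e)}$ changes neither the mean nor the variance of $\hat\beta$ when $\Cov(\hat\beta,\hat\beta-\hat\beta^{(e)})=0$. They verify this condition for errors that are independent or equicorrelated within units, with unit-specific variances. For other errors, they give a bias formula for the one-sided test, suggest that the bias may be conservative under positive autocorrelation, and leave strong autocorrelation for further study.

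The strongest general guarantees we know are due to de Chaisemartin and D'Haultf\oe uille.\cite{dcdh} When there is no violation, they show that no symmetric convex screen can lower the coverage of the usual confidence interval. Under a violation, they obtain the same comparison in two cases: near the null, and when the bias of the estimator and the mean of the test statistic satisfy an exact relation, which they argue is implausible in DiD. Mikhaeil and Harshaw obtain conditional coverage under separation conditions and ask whether the approach of de Chaisemartin and D'Haultf\oe uille extends to a composite null.\cite{mh} A different literature constructs intervals that adjust for the selection event.\cite{lee,roth18,hn}

These results leave out the case for which equivalence tests were designed: a violation that is tolerable but not zero, in data that are serially correlated, as panel data usually are.\cite{bdm}

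We make three contributions. First, we bound the effect of every symmetric convex screen without restricting the covariance or the violation (Proposition \ref{p:main}). The bound is sharp, and it contains both the result of Bilinski and Hatfield and the Gaussian form of the null result of de Chaisemartin and D'Haultf\oe uille. Second, we determine exactly when equivalence tests and $F$-tests are harmless (Proposition \ref{p:wald}). An index $\kappa$ must lie in $[0,2]$; the earlier guarantees that allow arbitrarily large violations cover the two points $\kappa=0$ and $\kappa=1$. Third, we show that this condition holds in DiD. For the linear trend test, it holds in every design precisely when autocorrelation never increases with the lag, however persistent the errors are (Proposition \ref{p:linear}). We also treat event studies, and prove Roth's conjecture about them (Propositions \ref{p:event} and \ref{p:roth}).

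Section \ref{s:frame} sets up the models and screens. Section \ref{s:post} states the results, Section \ref{s:ex} gives examples, and Section \ref{s:disc} discusses practice and limitations. Proofs are in Appendices A--D.

\section{Testing Framework}\label{s:frame}

\subsection{DiD setup and estimators}

Consider a balanced panel with $T$ periods, of which the first $m\ge2$ precede the intervention. Let $y_t$ be the mean outcome of the treated group minus that of the comparison group at time $t$, and write
\[
y_t=\tau_t\,\I(t>m)+v_t+u_t .
\]
Here $\tau_t$ is the treatment effect, $v_t$ is the expected gap between groups without treatment, and $u_t$ is mean-zero normal error. Trends are parallel if $v_t$ is constant. The target $\tau$ is the average of $\tau_t$ over a nonempty set $\cK\subseteq\{m+1,\dots,T\}$. We call $(m,\cK)$ the \emph{design}.

The reduced model is two-way fixed effects with a separate effect in each post-intervention period. Its estimator is
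\[
\hat\beta=\frac1{|\cK|}\sum_{t\in\cK}y_t-\frac1m\sum_{t\le m}y_t .
\]
The two standard expanded models give the following test statistics:\cite{bh}
\begin{align}
\textbf{Linear trend: }&\quad \hat\beta-\hat\beta^{(e)}=H\hat\theta,\qquad H=\frac1{|\cK|}\sum_{t\in\cK}t-\frac{m+1}2,\label{e:lin}\\
\textbf{Event study: }&\quad \hat\beta-\hat\beta^{(e)}=y_m-\frac1m\sum_{t\le m}y_t,\label{e:es}
\end{align}
where $\hat\theta$ is the least squares slope of $y_1,\dots,y_m$ on time.

\subsection{Screens}

Our first two results do not use the panel structure. Let $U\in\R^p$ be the error of any estimator, such as $\hat\beta-\tau$, and let $D\in\R^q$ be the statistic used for screening.

\begin{assumption}[Joint normality]\label{a:norm}
The vector $(U,D)$ is normal with nonsingular covariance. We write
\[
\E U=\Delta,\quad \E D=\mu,\quad \Var(U)=\Sigma,\quad \Var(D)=S,\quad \Lambda=\Cov(U,D)S^{-1}.
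\]
\end{assumption}

We call $(\Delta,\mu)$ the \emph{violation}: $\Delta$ is the bias before screening, and $\mu$ is what the test can see. We impose no relation between them, so the expanded model may be misspecified. Throughout, $Z\sim N(0,\Sigma)$.

A \emph{screen} is a closed convex set $\cA=-\cA\subseteq\R^q$ with nonempty interior, and $\Pass$ is the event $\{D\in\cA\}$. Examples include bounds on the largest, mean, or root mean square event study coefficient.\cite{ds} A \emph{Wald screen} has the form $\{D'S^{-1}D\le a^2\}$ for a cutoff $a>0$. This includes the joint $F$-test with known covariance. It also includes the level-$\alpha$ equivalence test with threshold $\delta$, which has $q=1$ and passes when
\begin{equation}\label{e:eq}
|D|\le\delta-z_{1-\alpha}\sqrt S .
\end{equation}
We assume that the right side is positive. The non-inferiority test passes when $D<\delta^*$ for a cutoff $\delta^*$. It is not symmetric, and we treat it separately in Proposition \ref{p:linear}.

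\section{Post-test bias and coverage}\label{s:post}

\subsection{Arbitrary covariance}

Define the (possibly degenerate) ellipsoid
\[
\cB=\{\Delta-\Lambda x:\ x'S^{-1}x\le x'S^{-1}\mu\}.
\]
When $p=1$, this is an interval, and its largest absolute value is
\begin{equation}\label{e:M}
M=\left|\Delta-\tfrac12\Lambda\mu\right|+\tfrac12\sqrt{(\Lambda S\Lambda')(\mu'S^{-1}\mu)} .
\end{equation}

\begin{proposition}[Test-induced distortions under any covariance]\label{p:main}
Under Assumption \ref{a:norm}, statements (a)--(d) hold for every screen.
\begin{enumerate}[(a)]
\item Let $U_1$ have the law of $U$ given $D\in\cA$, and let $U_0$ have the law of $U-\Delta$ given $D-\mu\in\cA$. They can be constructed on one probability space so that $U_1-U_0\in\cB$ almost surely.
\item $\E(U\mid\Pass)\in\cB$, and $\E(\ell(U)\mid\Pass)\le\sup_{b\in\cB}\E\,\ell(b+Z)$ for every convex loss $\ell\ge0$.
\item For every closed convex set $\cC=-\cC\subseteq\R^p$,
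\[
P(U\in\cB+\cC\mid\Pass)\ge P(Z\in\cC).
\]
\item If $p=1$ and $z\ge M$, then
\[
P(|U|\le z\mid\Pass)\ge P(|M+Z|\le z).
\]
\item The set $\cB$ is sharp. If a closed convex set $\cB'$ does not contain $\cB$, then some screen has $\E(U\mid\Pass)\notin\cB'$. For that screen and the scaled violation $(s\Delta,s\mu)$, we also have $P(U\in s\cB'+\cC\mid\Pass)\to0$ as $s\to\infty$, for every bounded $\cC$.
\end{enumerate}
\end{proposition}

Thus, for a scalar effect, the screened estimator is at least as accurate as an unscreened normal estimator with the same variance and bias $M$. Taking $\cB'=[-M',M']$ in (e) shows that no smaller bias allowance works for all screens and all scales of the violation.

The earlier results are the two cases in which $\cB$ is a single point. If $\Lambda=0$, then $\cB=\{\Delta\}$ and $U_0\sim N(0,\Sigma)$, so (a) says that there is no distortion.\cite{bh} If $\Delta=0$ and $\mu=0$, then $\cB=\{0\}$, and (c) is the null result of de Chaisemartin and D'Haultf\oe uille.\cite{dcdh} For a composite null, we may replace $M$ in (d) by its supremum over the allowed violations. This gives a conditional coverage guarantee of the kind sought by Mikhaeil and Harshaw, with no separation condition, although for a fixed-length interval rather than for theirs.\cite{mh}

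The proof, in Appendix A, rests on a coupling lemma. If a standard normal vector is restricted to a convex set and its mean is moved by $\mu$, then each point needs to move only within the ball whose \emph{diameter} is the segment from $0$ to $\mu$. Known transport bounds give the ball of \emph{radius} $\|\mu\|$ about the origin, which is twice as wide.\cite{kmp} Our lemma was suggested by Fathi's bounded symmetric Stein kernels, which give an infinitesimal version of it.\cite{fathi} The bound on the mean in (b) can also be derived from the Brascamp--Lieb inequality.\cite{bl}

\subsection{When screening is harmless}

From now on, $p=1$. We call Wald screening \emph{harmless} if the following hold at every cutoff $a>0$:
\begin{enumerate}[(H1)]
\item $|\E(U\mid\Pass)|\le|\E U|$;
\item $\E(\ell(U)\mid\Pass)\le\E\,\ell(U)$ for every even convex loss $\ell\ge0$;
\item $P(|U|\le z\mid\Pass)\ge P(|U|\le z)$ whenever the right side is at least $1/2$.
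\end{enumerate}
Let $\Delta_0=\Delta-\Lambda\mu$, the bias that remains when $D$ is exactly zero. When $\Delta\ne0$, set $\kappa=\Lambda\mu/\Delta$, so that $\Delta_0=(1-\kappa)\Delta$.

\begin{proposition}[Harmless screening]\label{p:wald}
Under Assumption \ref{a:norm}, the bias after any Wald screen lies between $\Delta$ and $\Delta_0$. Wald screening is harmless if and only if $|\Delta_0|\le|\Delta|$, which for $\Delta\ne0$ means
\[
0\le\kappa\le2 .
\]
In that case, the inequality in (H3) holds for all $z\ge|\Delta_0|$. If instead $|\Delta_0|>|\Delta|$, fix any $a,z>0$ and scale the violation by $s\to\infty$. The interval with half-length $s|\Delta|+z$ then has conditional coverage tending to zero, although its unconditional coverage is at least $P(|Z|\le z)$.
\end{proposition}

The proof is in Appendix B. The no covariance condition of Bilinski and Hatfield gives $\kappa=0$. The relation imposed by de Chaisemartin and D'Haultf\oe uille is $\Delta=\Lambda\mu$, or $\kappa=1$, where we recover their coverage comparison for every $z$. Neither equality is needed.

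Suppose now that $D=\hat\beta-\hat\beta^{(e)}$ and that the expanded model estimator is unbiased. Then $\mu=\Delta$, and the index does not depend on the violation:
\begin{equation}\label{e:kappa}
\kappa=\frac{\Cov(\hat\beta,\hat\beta-\hat\beta^{(e)})}{\Var(\hat\beta-\hat\beta^{(e)})} .
\end{equation}
This tells us what to report after an equivalence test. We use the usual bias-aware critical value.\cite{donoho,ak}

\begin{corollary}[Reporting after an equivalence test]\label{c:ci}
Suppose Assumption \ref{a:norm} holds with $p=q=1$ and $\mu=\Delta$, and use the test in Eq.~\eqref{e:eq}. Let $\tilde\delta=\delta\max\{1,|1-\kappa|\}$, with $\kappa$ from Eq.~\eqref{e:kappa}. For $0<\gamma\le1/2$, let $z$ solve $P(|\tilde\delta+Z|\le z)=1-\gamma$. If $|\Delta|\le\delta$, then $\hat\beta\pm z$ covers $\tau$ with probability at least $1-\gamma$ conditional on passing. For every $\Delta$, the probability of passing and then missing $\tau$ is at most $\max\{\alpha,\gamma\}$.
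\end{corollary}

\subsection{Serially correlated errors}

We next ask which error processes give $\kappa\in[0,2]$, so that $\tilde\delta=\delta$ and the interval needs no adjustment for the test.

\begin{assumption}[Stationary increments]\label{a:stat}
The errors are part of a mean-zero normal process $(u_t)_{t\in\mathbb Z}$ with $\Var(u_t-u_s)=2g(t-s)$. Every finite set of increments $u_{j+1}-u_j$ has nonsingular covariance.
\end{assumption}

The function $g$ is the variogram, and statements about its shape refer to lags $h\ge0$. For stationary errors, $g(h)=\Var(u_t)\{1-\mathrm{Cor}(u_t,u_{t+h})\}$, so $g$ is nondecreasing exactly when autocorrelation is nonincreasing. White noise, equicorrelated errors, AR(1) errors with $0\le\rho<1$, and random walks all have nondecreasing, concave $g$. With independent units, $g$ is a positive combination of the units' own variograms. Each unit may therefore have its own variance and persistence.

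\subsubsection{Reduced model}

\begin{proposition}[Linear trend test]\label{p:linear}
Under Assumption \ref{a:stat}, let $U=\hat\beta-\tau$, let $D=H\hat\theta$ as in Eq.~\eqref{e:lin}, and let $v_t$ be linear in $t$. The following are equivalent:
\begin{enumerate}[(i)]
\item $g$ is nondecreasing;
\item $0\le\kappa\le2$ in every design, with $\kappa$ from Eq.~\eqref{e:kappa};
\item the equivalence test is harmless in every design and for every slope of $v_t$;
\item the non-inferiority test is conservative in every design: $P(U>z\mid D<\delta^*)\le P(U>z)$ for all $z$ and $\delta^*$.
\end{enumerate}
Moreover, $\kappa=0$ in every design if and only if $g$ is constant on $h\ge1$.
\end{proposition}

The proof is in Appendix C, where most of the work goes into the bound $\kappa\le2$. The last statement shows that, within this class, the error structures identified by Bilinski and Hatfield are the only ones that never produce a distortion. Statement (iv) makes precise their suggestion that the bias may be conservative. If $v_t$ is not linear, the index in Eq.~\eqref{e:kappa} is multiplied by $\mu/\Delta$. Under (i), the equivalence test therefore remains harmless whenever $\mu$ lies between $0$ and $\Delta$.

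\begin{proposition}[Event study tests]\label{p:event}
Under Assumption \ref{a:stat}, let $U=\hat\beta-\tau$ and suppose that $g$ is nondecreasing and concave.
\begin{enumerate}[(a)]
\item The equivalence test based on Eq.~\eqref{e:es} is harmless for every monotone $v_t$.
\item The joint $F$-test of the coefficients $y_j-y_m$, $j<m$, is harmless for every linear $v_t$.
\end{enumerate}
\end{proposition}

\subsubsection{Expanded model}

The conclusion reverses if we report the event study estimator $\hat\beta^{(e)}=|\cK|^{-1}\sum_{t\in\cK}y_t-y_m$. For serially uncorrelated errors with constant variance, Roth showed that requiring all pre-intervention coefficients to be insignificant adds to the bias from a monotone trend. He conjectured that this remains true if serial correlation is not too large.\cite{roth18} We prove the conjecture, and show that AR(1) correlation may be arbitrarily close to one.

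\begin{proposition}[Expanded model test-induced bias]\label{p:roth}
Suppose $v_j<v_m$ for all $j<m$, and let $\Pass$ be the event that $|y_j-y_m|\le a_j$ for all $j<m$, where $0<a_j<\infty$. If the errors are stationary normal AR(1) with $0\le\rho<1$, then
\[
\E(\hat\beta^{(e)}\mid\Pass)>\E\hat\beta^{(e)} .
\]
The same holds for every covariance of $(u_1,\dots,u_T)$ in a neighborhood of any such AR(1) covariance, including that of white noise. The neighborhood does not depend on the $v_j$ or $a_j$.
\end{proposition}

Propositions \ref{p:event} and \ref{p:roth} are proved in Appendix D.

\section{Examples}\label{s:ex}

Take the linear trend test with a linear violation, and the simulation design of Bilinski and Hatfield: $m=20$, $T=25$, and all five post-intervention periods in $\cK$. For AR(1) errors with $\rho=0.2$, Eq.~\eqref{e:cov} in Appendix C gives $\kappa\approx0.03$. Passing an equivalence test therefore removes between 0\% and about 3\% of the bias. For a random walk,
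\[
\kappa=\frac{5m(m^2-1)}{12H(m^2+1)}\approx0.66 .
\]
The distortion can now be large, but it is favorable: a strict test removes about two thirds of the bias.

Nonnegative autocorrelation alone is not enough. Let $u_t=\epsilon_t+\epsilon_{t-2}$ for white noise $\epsilon_t$, with $m=2$ and $\cK=\{3\}$. Then $\kappa=-1/6$, so a strict test inflates the bias by almost one sixth, and Corollary \ref{c:ci} calls for $\tilde\delta=7\delta/6$.

\section{Discussion}\label{s:disc}

Zero covariance is what makes a screen leave the estimator unchanged. A much weaker condition ensures that the screen does not make it worse, and for the reduced model that condition holds under the most common forms of serial correlation.

\subsection{Implementing the bounds}

The bounds use only covariances that are already needed to run the test.
\begin{enumerate}[1.]
\item Compute $\kappa$ from Eq.~\eqref{e:kappa}.
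\item If the equivalence test passes, report the reduced model estimate with the interval in Corollary \ref{c:ci}. When $0\le\kappa\le2$, this is the ordinary interval for a bias of at most $\delta$.
\item For any other symmetric convex screen, maximize Eq.~\eqref{e:M} over the tolerated violations and use Proposition \ref{p:main}(d).
\end{enumerate}

\subsection{Limitations}

Our results are exact for normal estimators with known covariance, and are large-sample approximations otherwise. Proposition \ref{p:main} identifies the smallest bias allowance, but not the exact minimum coverage in each model. It applies to any jointly normal estimators, including those for staggered adoption, whereas Propositions \ref{p:linear}--\ref{p:roth} assume a common adoption date. For tests of the largest event study coefficient, we bound the harm to the reduced model but do not determine when it is absent. Finally, we do not address test power or estimates reported after a failed test.

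\section*{Appendix A. Arbitrary covariance}

We use the following published results.
\begin{itemize}
\item \emph{Localization} (Lov\'asz and Simonovits, Lemma 2.5).\cite{ls} Let $f_0,f_1$ be lower semicontinuous integrable functions on $\R^q$ with positive integrals. Then there are $x_0,x_1\in\R^q$ and an affine $L:[0,1]\to[0,\infty)$ such that $\int_0^1L(t)^{q-1}f_i((1-t)x_0+tx_1)\,dt>0$ for $i=0,1$.
\item \emph{Strassen's theorem} (Theorem 11).\cite{strassen} Let $\cE\subset\R^q$ be compact. If probability laws $\nu,\nu'$ satisfy $\nu(F)\le\nu'(F+\cE)$ for all compact $F$, then there are $X\sim\nu$ and $X'\sim\nu'$ with $X'-X\in\cE$ almost surely.
\item \emph{Gaussian correlation inequality}.\cite{royen} Any two symmetric closed convex sets are nonnegatively correlated under a mean-zero normal law.
\item \emph{Log-concave reweighting.} Suppose the density of $X$ is a log-concave function times a normal density with covariance $\Sigma$. Then $\E\,\ell(X)\le\E\,\ell(\E X+Z)$ for convex $\ell\ge0$ (Harg\'e).\cite{harge} In dimension one, $X$ has the law of $\Psi(Z)$ for a nondecreasing 1-Lipschitz function $\Psi$ (Caffarelli).\cite{caff}
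\end{itemize}

\begin{lemma}[Coupling]\label{l:couple}
Let $\cA\subseteq\R^q$ be closed and convex with nonempty interior, and let $\nu_\mu$ be $N(\mu,I)$ conditioned on $\cA$. There are $D_0\sim\nu_0$ and $D_1\sim\nu_\mu$ such that, almost surely,
\[
D_1-D_0\in\cE=\{x:\|x\|^2\le x'\mu\}.
\]
\end{lemma}

\begin{proof}
Suppose not. By Strassen's theorem, there are a compact $F$ and $c\in(0,1)$ with $\nu_0(F)>c>\nu_\mu(F+\cE)$. Choose a bounded open neighborhood $O$ of $F$ small enough that the compact set $G=\overline O+\cE$ still has $\nu_\mu(G)<c$. With $\phi$ the standard normal density and $\cA^\circ$ the interior of $\cA$, define
\[
f_0(x)=\{\I_{O\cap\cA^\circ}(x)-c\,\I_{\cA}(x)\}\phi(x),\qquad
f_1(x)=\{c\,\I_{\cA^\circ}(x)-\I_{G\cap\cA}(x)\}\phi(x-\mu).
\]
Both functions are lower semicontinuous. Both have positive integrals, because the boundary of $\cA$ has measure zero. Apply localization. The resulting segment is not a single point, since $0\in\cE$ implies $O\subseteq G$, so that $f_1<0$ wherever $f_0>0$.

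Parametrize the segment by arc length as $x(t)=x(0)+th$, oriented so that the unit vector $h$ has $\lambda=h'\mu\ge0$. On the segment, let $P_0$ and $P_1$ have densities proportional to $L^{q-1}\I_\cA\,\phi(x)$ and $L^{q-1}\I_\cA\,\phi(x-\mu)$. The two localized inequalities give
\begin{equation}\label{e:contra}
P_0(x(t)\in O)>c>P_1(x(t)\in G).
\end{equation}
The densities have the form
\[
p_0(t)\propto e^{-t^2/2}\psi(t),\qquad p_1(t)\propto e^{\lambda t-t^2/2}\psi(t),
\]
for one log-concave $\psi$ with bounded support. The ratio $p_1(t)/p_0(t)\propto e^{\lambda t}$ is nondecreasing. So is $p_0(t-\lambda)/p_1(t)\propto\psi(t-\lambda)/\psi(t)$, by log-concavity, allowing the values $0$ and $\infty$ on the union of the supports. Likelihood ratio order implies stochastic order, so the quantile functions satisfy $Q_0\le Q_1\le Q_0+\lambda$.

Coupling equal quantiles therefore moves each point by $sh$ for some $0\le s\le\lambda$. Since $\|sh\|^2\le s\lambda=(sh)'\mu$, this move lies in $\cE$. Hence $P_0(x(t)\in O)\le P_1(x(t)\in G)$, contradicting Eq.~\eqref{e:contra}.
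\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Replacing $D$ by $S^{-1/2}D$ leaves $\cB$ unchanged, so assume $S=I$. Then $\cB=\Delta-\Lambda\cE$, where $\cE$ is the ball with center $\mu/2$ and radius $\|\mu\|/2$. This gives Eq.~\eqref{e:M}. Write
\[
U=\Delta+\Lambda(D-\mu)+N,
\]
where $N$ is nondegenerate, mean-zero normal, and independent of $D$.

(a) Take $(D_0,D_1)$ from Lemma \ref{l:couple}, independent of $N$. Set $U_0=\Lambda D_0+N$ and $U_1=\Delta+\Lambda(D_1-\mu)+N$. These have the required laws. Their difference is $\Delta-\Lambda\{\mu-(D_1-D_0)\}$, which lies in $\cB$ because $\mu-\cE=\cE$.

(b) The law of $U_0$ is symmetric, so $\E U_1=\E(U_1-U_0)\in\cB$. The density of $U_1$ is proportional to the $N(\Delta,\Sigma)$ density times $P(D\in\cA\mid U=u)$. The second factor is log-concave in $u$ by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave.\cite{prekopa} Harg\'e's inequality now gives the risk bound.

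(c) By (a) and the Gaussian correlation inequality, $P(U_1\in\cB+\cC)\ge P(U_0\in\cC)\ge P(Z\in\cC)$.

(d) Both $U_0$ and $U_1$ have positive densities. Since $U_0$ has median zero and $|U_1-U_0|\le M$, the median $b$ of $U_1$ satisfies $|b|\le M$. Represent $U_1$ as $\Psi(Z)$ by Caffarelli's theorem, so that $\Psi(0)=b$. For $z\ge|b|$, the event $\Psi(Z)>z$ implies $b+Z>z$, and $\Psi(Z)<-z$ implies $b+Z<-z$. Hence
\[
P(|U_1|>z)\le P(|b+Z|>z)\le P(|M+Z|>z).
\]

(e) Each extreme point of $\cE$ is either $0$ or $(h'\mu)h$ for a unit vector $h$. Because $\cB'$ is convex and does not contain $\cB$, it omits either $\Delta$ or some $b_h=\Delta-(h'\mu)\Lambda h$. In the first case, take $\cA=\R^q$. In the second, take $\cA=\{x:|h'x|\le a\}$ and write
\[
U=b_h+(h'D)\Lambda h+N_h,
\]
where $N_h$ is mean-zero normal and independent of $h'D$. The conditional bias is within $a\|\Lambda h\|$ of $b_h$, and so lies outside the closed set $\cB'$ for small $a$. Under the scaled violation, the conditional law of $U-sb_h$ is tight, while the distance from $sb_h$ to $s\cB'+\cC$ tends to infinity. The same argument applies in the first case, with $\Delta$ in place of $b_h$.
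\end{proof}

\section*{Appendix B. Harmless screening}

\begin{proof}[Proof of Proposition \ref{p:wald}]
The case $\Lambda=0$ is immediate from independence. Otherwise, standardize and rotate $D$ so that $S=I$ and $U=\Delta_0+\omega D_1+N$, where $D_1$ is now the first coordinate and $\omega>0$. The other coordinates are independent of $(U,D_1)$. Conditional on them, a Wald screen that can pass has the form $|D_1|\le a'$. The law of $U$ given $\Pass$ is thus a mixture of laws with $q=1$, and it suffices to prove the positive statements for $q=1$.

In that case, $\cB$ is the segment between $\Delta$ and $\Delta_0$, so Proposition \ref{p:main}(b) locates the bias. If $|\Delta_0|\le|\Delta|$, it also gives (H1) and (H2), because $b\mapsto\E\,\ell(b+Z)$ is even and convex.

Next, let $|\Delta_0|\le|\Delta|$ and $z\ge|\Delta_0|$. This covers (H3), since $P(|U|\le z)\ge1/2$ forces $z>|\Delta|$. Changing the sign of $U$ if needed, assume $b=\Delta_0\ge0$. Write $U=W+N$, where $W\sim N(\Delta,\omega^2)$ and $\Pass=\{|W-b|\le c\}$ for some $c>0$. The function $f(w)=P(|w+N|\le z)$ is even and nonincreasing in $|w|$. We must show that $\E(f(W)\mid\Pass)\ge\E f(W)$.

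\emph{Step 1: we may assume $\Delta\ge b$.} Suppose $\Delta<0$. Given $\Pass$, the density of $|W|$ at $s\ge0$ is proportional to
\[
e^{-s^2/2\omega^2}\left\{e^{\Delta s/\omega^2}\I(|s-b|\le c)+e^{-\Delta s/\omega^2}\I(s\le c-b)\right\}.
\]
Replacing $\Delta$ by $|\Delta|$ multiplies this by $1$ where $s\le c-b$, and by $e^{2|\Delta|s/\omega^2}$ on the rest of the support. This factor is nondecreasing, so the replacement cannot raise $\E(f(W)\mid\Pass)$. It leaves $\E f(W)$ unchanged.

\emph{Step 2: coverage decreases with $|W-b|$.} Given $|W-b|=s$, we have $W=b+s$ with probability
\[
\pi(s)=\left\{1+e^{-2(\Delta-b)s/\omega^2}\right\}^{-1},
\]
which is at least $1/2$ and nondecreasing. Since $z\ge b$,
\[
A(s)=\frac{f(b+s)+f(b-s)}2=\frac{P(|s+N|\le z+b)+P(|s+N|\le z-b)}2
\]
is nonincreasing in $s\ge0$. The function $f(b+s)$ is also nonincreasing, and $f(b+s)\le A(s)$. Now
\[
\E(f(W)\mid|W-b|=s)=\{2\pi(s)-1\}f(b+s)+\{2-2\pi(s)\}A(s).
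\]
This is an average of two nonincreasing functions, with nondecreasing weight on the smaller one, so it is nonincreasing. Conditioning on $|W-b|\le c$ therefore cannot lower its mean.

For the converse, let $|\Delta_0|>|\Delta|$ and let $q$ be arbitrary. On $\Pass$ we have $|D_1|\le a$. The conditional bias thus tends to $\Delta_0$ as $a\to0$, and (H1) fails. For fixed $a$ and the scaled violation, $U-s\Delta_0=\omega D_1+N$ is conditionally tight, while $s|\Delta_0|-s|\Delta|-z\to\infty$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ci}]
If $|\Delta|\le\delta$, then $M=|\Delta|\max\{1,|1-\kappa|\}\le\tilde\delta\le z$, and Proposition \ref{p:main}(d) applies. If $|\Delta|>\delta$, the test passes with probability at most $\alpha$.
\end{proof}

\section*{Appendix C. Linear trend test}

Write $e_j=u_{j+1}-u_j$, $\bar u=m^{-1}\sum_{t\le m}u_t$, and $\dot g(h)=g(h)-g(h-1)$ for $h\in\mathbb Z$. Because $g$ is even, $\dot g(1-h)=-\dot g(h)$. For coefficients $c_s$ and $d_t$ that each sum to zero,
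\[
\Cov\Big(\sum_sc_su_s,\sum_td_tu_t\Big)=-\sum_{s,t}c_sd_t\,g(s-t).
\]
In particular,
\begin{align}
\Cov(e_{j+n},e_j)&=\dot g(n+1)-\dot g(n),\label{e:ee}\\
\Cov(u_t-\bar u,e_j)&=\dot g(t-j)+\frac{g(j)-g(m-j)}m .\label{e:ue}
\end{align}
Summation by parts gives
\[
\hat\theta-\E\hat\theta=\sum_{j=1}^{m-1}w_je_j,\qquad w_j=\frac{6j(m-j)}{m(m^2-1)},
\]
and we set $w_j=0$ for all other integers $j$. These weights sum to one and satisfy $w_j=w_{m-j}$. The last term of Eq.~\eqref{e:ue} therefore cancels when we sum against them:
\begin{equation}\label{e:cov}
\Cov(u_{m+k}-\bar u,\hat\theta)=\sum_{i=1}^{m-1}w_i\,\dot g(k+i),\qquad k\ge1 .
\end{equation}

Let $I$ and $J$ have probability mass function $w$, and let $Q$ equal $\lfloor m/2\rfloor$ or $\lceil m/2\rceil$ with equal probability, all three independent. Put $V=J-Q$, which is symmetric about zero, and $\psi(x)=P(I+V=x)$.

\begin{lemma}[Smoothed slope weights]\label{l:weights}
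The value $\psi(x)$ is a nonincreasing function of $|x-m/2|$, and $\psi(i)-\psi(-i)\ge w_i/2$ for $1\le i\le m-1$.
\end{lemma}

\begin{proof}
The function $\psi$ is symmetric about $m/2$. It is a convolution of log-concave mass functions, and so is log-concave. This gives the first claim.

Let $f(x)=x\max\{m-|x|,0\}$. By the symmetry of $V$,
\[
\psi(i)-\psi(-i)=\E\,(w_{i+V}-w_{-i-V})=\frac{6\,\E f(i+V)}{m(m^2-1)} .
\]
We claim that for $0\le x\le m$ and $0\le s\le m/2$,
\begin{equation}\label{e:parab}
\tfrac12\{f(x+s)+f(x-s)\}\ge(1-2s/m)f(x).
\end{equation}
There are three cases.
\begin{itemize}
\item If $x\le s$, the left side is $x(m-2s)$, and $f(x)\le xm$.
\item If $s\le x\le m-s$, the left side is $f(x)-s^2$, and $f(x)\ge s(m-s)\ge sm/2$.
\item If $x\ge m-s$, put $y=m-x\le s$. The left side is $\frac12f(y+s)\ge\frac12\{f(y+s)+f(y-s)\}$. Apply the first case to $y$, and use $f(y)=f(x)$.
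\end{itemize}
Finally, $|V|\le m/2$, and
\[
\E V^2=\Var(J)+\Var(Q)\le\frac{m^2-4}{20}+\frac14\le\frac{m^2}{16}\qquad(m\ge2).
\]
Thus $\E|V|\le m/4$. Taking expectations in Eq.~\eqref{e:parab} with $s=|V|$ gives $\E f(i+V)\ge f(i)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:linear}]
Suppose $g$ is nondecreasing, so that $\dot g(h)\ge0$ for $h\ge1$. We show that for each $k\ge1$,
\begin{equation}\label{e:goal}
0\le\Cov(u_{m+k}-\bar u,\hat\theta)\le2\Big(k+\frac{m-1}2\Big)\Var(\hat\theta).
\end{equation}
The lower bound follows from Eq.~\eqref{e:cov}.

For the upper bound, let $F(n)=\E\,\dot g(n+I-J)$. By Eq.~\eqref{e:ee}, $F(n+1)-F(n)$ is the covariance of $\sum_jw_je_j$ with its shift $\sum_jw_je_{j+n}$. By Cauchy--Schwarz, it is at most $\Var(\hat\theta)$, with equality at $n=0$. Also $F(0)=-F(1)$, because $I-J$ is symmetric and $\dot g(1-h)=-\dot g(h)$. Hence $F(1)=\Var(\hat\theta)/2$, and
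\[
F(n)\le(n-\tfrac12)\Var(\hat\theta),\qquad n\ge1 .
\]
Take $n=k+Q$, average over $Q$, and use the symmetry of $V$:
\begin{align*}
\Big(k+\frac{m-1}2\Big)\Var(\hat\theta)&\ge\E\,\dot g(k+I+V)\\
&=\sum_{h\ge1}\dot g(h)\{\psi(h-k)-\psi(1-h-k)\}.
\end{align*}
Every term is nonnegative by Lemma \ref{l:weights}, since $h-k$ is closer to $m/2$ than $1-h-k$ is. Keep only the terms $h=k+i$ with $1\le i\le m-1$. For these, Lemma \ref{l:weights} gives
\[
\psi(i)-\psi(1-2k-i)\ge\psi(i)-\psi(-i)\ge w_i/2 .
\]
Comparison with Eq.~\eqref{e:cov} proves Eq.~\eqref{e:goal}. Averaging over $m+k\in\cK$ gives $0\le\Cov(\hat\beta,\hat\theta)\le2H\Var(\hat\theta)$, so (i) implies (ii).

For $m=2$ and $\cK=\{2+k\}$, Eq.~\eqref{e:cov} gives $\Cov(\hat\beta,\hat\theta)=g(k+1)-g(k)$. So if (i) fails, some design has $\kappa<0$, and (ii) fails. The same identity shows that $\kappa=0$ in every design forces $g$ to be constant on $h\ge1$; the converse follows from Eq.~\eqref{e:cov}.

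A linear violation has $\mu=\Delta$, so (ii) and (iii) are equivalent by Proposition \ref{p:wald}. Finally, $P(D<\delta^*\mid U=u)$ is nonincreasing in $u$ if $\kappa\ge0$ and strictly increasing if $\kappa<0$. Thus (iv) holds exactly when $\kappa\ge0$ in every design, which we have shown is equivalent to (i).
\end{proof}

\section*{Appendix D. Event studies}

\begin{proof}[Proof of Proposition \ref{p:event}]
By Eq.~\eqref{e:ee} and concavity, distinct increments have nonpositive covariance. For $t>m$, write
\begin{equation}\label{e:split}
u_t-\bar u=\sum_{j<m}\frac jm\,e_j+\sum_{j=m}^{t-1}e_j .
\end{equation}

(a) The first sum in Eq.~\eqref{e:split} is $D-\mu$, so $\Cov(u_t-\bar u,D)\le\Var(D)$. By Eq.~\eqref{e:ue}, the same covariance equals
\[
\sum_{j<m}\frac jm\,\dot g(t-j)+\frac1{m^2}\sum_{m/2<j<m}(2j-m)\{g(j)-g(m-j)\}\ge0 .
\]
Averaging over $t\in\cK$ gives $0\le\Lambda\le1$. For monotone $v_t$, the mean $\mu$ lies between $0$ and $\Delta$. Hence $|\Delta-\Lambda\mu|\le|\Delta|$, and Proposition \ref{p:wald} applies.

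(b) The Wald statistic is unchanged if we take $D=(y_{j+1}-y_j)_{j<m}$. If $v_t$ has slope $\theta$, then $\mu=\theta\mathbf 1$ and $\Delta=H\theta$. The matrix $S$ is positive definite with nonpositive off-diagonal entries, so its inverse is entrywise nonnegative. Thus $x=S^{-1}\mathbf 1\ge0$. Also $x_j=x_{m-j}$, since $S$ is symmetric Toeplitz.

We have $\Lambda\mu=\theta\,\Cov(\hat\beta,x'D)$. By Eq.~\eqref{e:ue} and the symmetry of $x$, this covariance is nonnegative. Moreover, $\Cov(e_j,x'D)$ equals $1$ for $1\le j<m$ and is nonpositive for $j\ge m$. By Eq.~\eqref{e:split}, the covariance is therefore at most $(m-1)/2\le H$. So $\Lambda\mu$ lies between $0$ and $\Delta$, and Proposition \ref{p:wald} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:roth}]
Let $\xi_j=u_j-u_m$ for $j<m$. Let $\Gamma$ be the covariance of $(u_1,\dots,u_m)$, and put $r=\Gamma^{-1}\mathbf 1$. Completing the square in $u_m$ shows that the precision matrix of $\xi$ is the leading $(m-1)\times(m-1)$ block of $\Gamma^{-1}-rr'/(\mathbf 1'r)$, and that
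\[
\E(u_m\mid\xi)=-\sum_{j<m}\frac{r_j}{\mathbf 1'r}\,\xi_j .
\]
For AR(1) errors with $0\le\rho<1$, the off-diagonal entries of $\Gamma^{-1}$ are nonpositive. Up to a common positive factor, $r_j$ is $1-\rho$ at the two ends and $(1-\rho)^2$ in between. Also, $\E(u_t-u_m\mid\xi)=-(1-\rho^{t-m})\E(u_m\mid\xi)$ for $t>m$. Therefore:
\begin{enumerate}[(i)]
\item all off-diagonal entries of the precision matrix of $\xi$ are strictly negative;
\item all coefficients in the regression of $\hat\beta^{(e)}$ on $\xi$ are strictly positive.
\end{enumerate}
Both properties persist under small changes to the covariance, and we use nothing else. By (ii), it suffices to show that $\E(\xi_j\mid\Pass)>0$ for each $j$.

By (i), the density of $\xi$ is log-supermodular. For such densities, the conditional mean of a coordinate given a box is nondecreasing in every endpoint of the box (Milgrom and Weber, Theorem 5).\cite{mw} Here $\Pass$ is the event that $\xi$ lies in the box $\prod_i[s_i-a_i,s_i+a_i]$, with $s_i=v_m-v_i>0$.

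First set $s_i=0$ for all $i\ne j$. Given the constraints on those coordinates, $\xi_j$ has an even, positive density. Restricting it to $[s_j-a_j,s_j+a_j]$ gives a strictly positive mean. Raising the other $s_i$ to their true values cannot lower this mean.
\end{proof}

\end{document}
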